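\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Anisotropic vortices of prescribed degree]{Entire vortex solutions of prescribed degree and quantization for the anisotropic Ginzburg-Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the planar system
\[
\Delta u+\delta\nabla(\dv u)+\delta\curl^*(\curl u)=(|u|^2-1)u
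\]
has entire solutions of every degree $d\le-1$ in the whole elliptic range $|\delta|<1$. This removes the smallness assumption from a theorem of Kowalczyk, Lamy and Smyrnelis. We also construct solutions of every degree $d\ge2$ for $|\delta|\le\delta_*$, where $\delta_*>0$ does not depend on $d$. Both results rest on an anisotropic version of the Brezis-Merle-Rivi\`ere theorem: if an entire solution has finite potential energy and degree $d\neq1$, then that energy is an explicit function of $d$ and $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with maps $u\colon\R^2\to\R^2\simeq\mathbb C$ solving
\begin{equation}\label{eq:GL}
L_\delta u:=\Delta u+\delta\nabla(\dv u)+\delta\curl^*(\curl u)=(|u|^2-1)u .
\end{equation}
Here $\curl u=\partial_1u_2-\partial_2u_1$, $\curl^*=(\partial_2,-\partial_1)$ and $|\delta|<1$. The system models point defects in liquid crystals whose splay and bend constants are $1+\delta$ and $1-\delta$; see \cite{KLS,GMS} for background. We call \emph{vortex solution} any smooth entire solution such that
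\[
P(u):=\frac12\int_{\R^2}(1-|u|^2)^2<\infty .
\]
The modulus of such a solution tends to $1$ at infinity (Lemma~\ref{l:unif}), so it has a degree $\deg u$ on large circles.

For $\delta=0$ there is a radial solution $v_d=f_d(r)e^{id\theta}$ of each degree \cite{HH}. Moreover, Brezis, Merle and Rivi\`ere \cite{BMR} proved that every vortex solution satisfies
\begin{equation}\label{eq:BMR}
P(u)=\pi(\deg u)^2\qquad(\delta=0).
\end{equation}

For $\delta\ne0$ the radial ansatz survives only in degree one, where it gives $v_1(x/\sqrt{1+\delta})$ and $iv_1(x/\sqrt{1-\delta})$. Kowalczyk, Lamy and Smyrnelis \cite{KLS} obtained vortex solutions of degree $d\le-1$ under the condition
\[
|\delta|<\delta_0(d)=\min\Big(\frac{2-2d}{4d^2+10-10d},\ \frac2{\sqrt3}-1\Big).
\]
This threshold is below $0.155$ and tends to $0$ as $d\to-\infty$. They left open whether it can be replaced by $1$, and whether solutions of degree $d\ge2$ exist. Golovaty, Mironescu and Sternberg \cite{GMS} later found, for every $\delta$, an entire local minimizer of some negative degree, and showed that this degree is $-1$ when $|\delta|$ is small.

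We answer the first question completely, and the second in a range of $\delta$ which is independent of the degree. For $d\neq1$ set
\begin{equation}\label{eq:Q}
Q_\delta(d)=2\pi(d-1)+\max_{\lambda\ge|\delta|-1}\Big\{|d-1|\int_0^{2\pi}\sqrt{a(s)(a(s)+\lambda)}\,ds-\pi\lambda\Big\},
\end{equation}
where $a(s)=1+\delta\cos2s$. Let $\zeta_d\colon\Sp\to\Sp$ be the profile of degree $d$ defined by a quadrature in \eqref{eq:zeta} below.

\begin{theorem}\label{t:main}
There is an absolute constant $\delta_*>0$ with the following property. Assume that
\[
\text{\rm(a)}\quad d\le-1\ \text{ and }\ |\delta|<1,\qquad\text{or}\qquad
\text{\rm(b)}\quad d\ge2\ \text{ and }\ |\delta|\le\delta_* .
\]
Then \eqref{eq:GL} has a smooth entire solution $u$ of degree $d$ such that
\[
\int_{\R^2}(1-|u|^2)^2=2Q_\delta(d),\qquad u(re^{i\theta})\to\zeta_d(\theta)\ \text{ uniformly as }r\to\infty .
\]
\end{theorem}

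The main tool is the following extension of \eqref{eq:BMR}. It requires no symmetry, no minimality and no smallness of $\delta$.

\begin{theorem}\label{t:quant}
Let $|\delta|<1$ and let $u$ be a vortex solution of degree $d\ne1$. Then
\[
P(u)=Q_\delta(d),
\]
and $u$ is constant if $d=0$. Every sequence $r_k\to\infty$ has a subsequence along which $u(r_ke^{i\theta})\to e^{-ic}\zeta_d(\theta+c)$ uniformly, for some $c\in\R$. If $u(\bar z)=\overline{u(z)}$, then $u(re^{i\theta})$ converges uniformly to $\zeta_d$ or to $-\zeta_d$ as $r\to\infty$.
\end{theorem}

\begin{remark}
Degree one must be excluded from Theorem~\ref{t:quant}, because the two radial solutions above have $P=\pi(1\pm\delta)$. The constant $\delta_*$ comes from a compactness argument and is not explicit. We do not know whether (b) holds for all $|\delta|<1$.
\end{remark}

\begin{remark}\label{r:CL}
The convergence in Theorem~\ref{t:quant} conflicts with Corollary~1.3 and Remark~1.4 of Contreras and Lamy \cite{CL}. According to these, the solutions of \cite{KLS} have no limit as $r\to\infty$ when $\delta\neq0$ is small. That corollary is derived from the third item of \cite[Theorem~1.1]{CL}, which asserts that $\zeta_d$ is not minimizing in thick annuli for $d\notin\{0,1,2\}$. Proposition~\ref{p:cal} shows, by a pointwise identity, that $\zeta_d$ is minimizing in every annulus, so that item cannot hold as stated. We have not located the faulty step in its proof. No result of \cite{CL} is used here.
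\end{remark}

We work in the symmetry classes introduced in \cite{KLS}. For an integer $n\ge1$, a map is called \emph{$n$-equivariant} if
\begin{equation}\label{eq:equiv}
u(e^{i\pi/n}z)=-e^{i\pi/n}u(z),\qquad u(\bar z)=\overline{u(z)} .
\end{equation}
The solutions of Theorem~\ref{t:main} are $n$-equivariant with $n=|d-1|$.

\begin{remark}
With $\alpha=\pi/(2n)$, the rotated map $e^{-i\alpha}u(e^{i\alpha}z)$ is a second solution, congruent to the first. It belongs to the other class considered in \cite{KLS}, where $u(\bar z)=-\overline{u(z)}$. Also $Q_\delta(d)<\pi d^2$ for $d\le-1$ and $\delta\ne0$ (Lemma~\ref{l:Q}). Hence the conclusion of \cite[Theorem~1.1]{KLS} holds for all $0<|\delta|<1$.
\end{remark}

The degrees compatible with \eqref{eq:equiv} are $1+kn$ with $k$ odd, and $Q_\delta$ is smallest for $k=-1$. Thus (a) follows from Theorem~\ref{t:quant} and the approximation by disks used in \cite{KLS}. For (b) we need $k=1$, and we replace minimization by a parity count. In a large disk, the solutions whose core has degree $1-n$ form two families with equal Leray-Schauder degrees, while the total degree is $1$. Leray-Schauder degree, with compactness derived from quantization, was recently used for $\delta=0$ by Chen, Liu, Wei and Yang \cite{CLWY} to find nonradial solutions. Their homotopy is different, and they compute Morse indices, which we do not need.

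Section~\ref{s:equiv} describes the equivariant classes and the profiles at infinity. Negative degrees are treated in Section~\ref{s:neg}, Theorem~\ref{t:quant} is proved in Section~\ref{s:quant}, and positive degrees are treated in Section~\ref{s:pos}. The integral identities used along the way are derived in Section~\ref{s:stress}.

\section{Equivariant classes and profiles at infinity}\label{s:equiv}

In complex notation $L_\delta u=\Delta u+\delta(\partial_1+i\partial_2)^2\bar u$. So $L_\delta$ commutes with $u\mapsto\pm e^{-ic}u(e^{ic}\,\cdot)$ and with $u\mapsto\overline{u(\bar\cdot)}$, and $L_{-\delta}(iu)=iL_\delta u$. Given $n\ge1$, define
\[
\tau u(z)=-ie^{-i\alpha}u(e^{i\alpha}z),\qquad\alpha=\frac\pi{2n}.
\]
Then $L_{-\delta}\tau=\tau L_\delta$. The map $\tau$ preserves $P$ and the degree, and it fixes $e^{i(1+n)\theta}$. We write $D_r$ for the disk of radius $r$ centered at $0$.

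\begin{lemma}\label{l:tau}
The map $\tau$ is an involution of the class of $n$-equivariant maps. If such a map $u$ is continuous and nonzero on $\partial D_r$, then $u(r)$ is real and, for some odd integer $k$,
\[
\deg(u;\partial D_r)=1+kn,\qquad \tau u(r)=(-1)^{(k-1)/2}u(r).
\]
\end{lemma}

\begin{proof}
The first condition in \eqref{eq:equiv} says that $\tau^2u=u$, and it is inherited by $\tau u$. The second is inherited because
\[
\tau u(\bar z)=-ie^{-i\alpha}\,\overline{u(e^{-i\alpha}z)}=ie^{i\alpha}\,\overline{u(e^{i\alpha}z)} .
\]
Write $u(re^{i\theta})=|u|e^{i(\theta+\phi(\theta))}$ with $\phi$ continuous on $\R$. By \eqref{eq:equiv} we have $\phi(\theta+2\alpha)=\phi(\theta)+k\pi$ with $k$ odd, $\phi(0)\in\pi\Z$, and $\phi(-\theta)=2\phi(0)-\phi(\theta)$. This gives the degree. Taking $\theta=-\alpha$ gives $\phi(\alpha)=\phi(0)+k\pi/2$, which is the formula for $\tau u(r)$.
\end{proof}

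For $0\le\delta<1$ we use the form $L_\delta=(1-\delta)\Delta+2\delta\nabla\dv$ and the energy
\[
E(u;\Omega)=\int_\Omega\frac12q(\nabla u)+W,\qquad q(M)=(1-\delta)|M|^2+2\delta(\tr M)^2 .
\]
Throughout, $h=1-|u|^2$ and $W=h^2/4$. For a function $\zeta$ of the angle alone we put
\[
E(\zeta;\Sp)=\int_0^{2\pi}\frac{1-\delta}2|\zeta'|^2+\delta(\zeta'\cdot e_\theta)^2\,d\theta .
\]

Let $v=e^{i(\theta+\phi(t,\theta))}$, with $t=\ln r$, be an $\Sp$-valued map of degree $d\neq1$. Then
\begin{equation}\label{eq:per}
\phi(t,\theta+2\pi)=\phi(t,\theta)+2\pi m,\qquad m:=d-1\ne0 .
\end{equation}
Since $r\dv v=-\phi_t\sin\phi+(1+\phi_\theta)\cos\phi$, we have
\[
r^2q(\nabla v)=A(\phi)[\nabla\phi+e_2],\qquad
A(s)=\begin{pmatrix}1-\delta\cos2s&-\delta\sin2s\\-\delta\sin2s&1+\delta\cos2s\end{pmatrix}.
\]
Here $\nabla\phi=(\phi_t,\phi_\theta)$, $e_2=(0,1)$ and $A[\xi]=A\xi\cdot\xi$. Note that $A_{22}=a$ and that $A$ has eigenvalues $1\pm\delta$. With $v^\perp=iv$, the Euler-Lagrange equation $v^\perp\cdot L_\delta v=0$ for the phase becomes
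\begin{equation}\label{eq:phase}
A(\phi):D^2\phi+\tfrac12A'(\phi)[\nabla\phi]=\tfrac12a'(\phi).
\end{equation}

This equation has explicit spiral solutions. For $\beta\in\R$ let $B_\beta(s)=A(s)[(\beta,1)]$, and define $\lambda_\beta>|\delta|-1$ by
\begin{equation}\label{eq:lambda}
\int_0^{2\pi}\sqrt{\frac{B_\beta}{a+\lambda_\beta}}\,ds=\frac{2\pi}{|m|}.
\end{equation}
As a function of $\lambda\in(|\delta|-1,\infty)$, this integral decreases strictly from $+\infty$ to $0$. So $\lambda_\beta$ is well defined and continuous in $(\beta,\delta)$. Set
\[
G_\beta(s)=\sgn(m)\int_0^s\sqrt{\frac{B_\beta}{a+\lambda_\beta}},\qquad g_\beta=G_\beta^{-1}.
\]
Then $G_\beta(s+\pi)=G_\beta(s)+\pi/m$ and $B_\beta(g_\beta)(g_\beta')^2=a(g_\beta)+\lambda_\beta$. Differentiating the last identity shows that $\phi=g_\beta(\theta+\beta t+c)$ solves \eqref{eq:per}--\eqref{eq:phase} for every $c\in\R$. The profile in our theorems is
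\begin{equation}\label{eq:zeta}
\zeta_d(\theta)=e^{i(\theta+g_0(\theta))}.
\end{equation}
It is $|m|$-equivariant, since $g_0$ is odd. These homogeneous solutions go back to Dzyaloshinskii \cite{Dz}, and are also studied in \cite{CL}.

The definitions \eqref{eq:Q} and \eqref{eq:zeta} make sense for both signs of $\delta$. The substitution $s\mapsto s+\pi/2$ shows that $Q_{-\delta}=Q_\delta$, and that $\tau$ (with $n=|m|$) maps the profile for $\delta$ to plus or minus the profile for $-\delta$. Both theorems therefore reduce to the case $0\le\delta<1$, \emph{which we assume from now on}.

\begin{lemma}\label{l:Q}
Let $d\ne1$.
\begin{itemize}
\item[(i)] $Q_\delta(d)=E(\zeta_d;\Sp)$, and this number is continuous in $\delta$.
\item[(ii)] $(1-\delta)\pi d^2\le Q_\delta(d)\le\pi d^2$. The upper bound is strict if $\delta>0$ and $d\ne0,2$.
\item[(iii)] For $n\ge1$ we have $Q_\delta(1+n)=Q_\delta(1-n)+4\pi n$. Moreover $Q_\delta(1+kn)>Q_\delta(1-n)$ for every odd $k\ne-1$.
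\end{itemize}
\end{lemma}

\begin{proof}
The function maximized in \eqref{eq:Q} is concave. By \eqref{eq:lambda} its derivative vanishes at $\lambda_0$, so $\lambda_0$ is the maximizer. For $g=g_0$ we have
\[
\tfrac12a(g)(1+g')^2=a(g)g'+a(g)(g')^2-\tfrac12\lambda_0 .
\]
Integrating in $\theta$ and substituting $s=g(\theta)$ gives (i).

The lower bound in (ii) follows from (i) and $\int|\zeta_d'|^2\ge2\pi d^2$. The upper bound follows from $2|m|\sqrt{a(a+\lambda_0)}\le m^2a+a+\lambda_0$. Equality requires $(m^2-1)a$ to be constant.

The identity in (iii) is immediate from \eqref{eq:Q}. It remains to check that $Q_\delta(1-n)$ is strictly increasing in $n\ge1$. By (ii), $Q_\delta(0)=0<Q_\delta(-1)$. For $n\ge2$ write
\[
Q_\delta(1-n)=\max_\lambda\{nH(\lambda)-\pi\lambda\},\qquad H(\lambda)=\int_0^{2\pi}\big(\sqrt{a(a+\lambda)}-a\big)\,ds .
\]
The maximizer $\lambda_0$ is positive by \eqref{eq:lambda}. Hence $Q_\delta(-n)-Q_\delta(1-n)\ge H(\lambda_0)>0$.
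\end{proof}

The next statement is needed only for Remark~\ref{r:CL}. Its proof is the classical Weierstrass field argument, applied to the rotations of $\zeta_d$.

\begin{proposition}\label{p:cal}
Let $d\neq1$ and $\Omega=\{\rho<|x|<1\}$. If $v\in H^1(\Omega;\Sp)$ equals $\zeta_d(\theta)$ on $\partial\Omega$, then $E(v;\Omega)\ge Q_\delta(d)|\ln\rho|=E(\zeta_d;\Omega)$.
\end{proposition}

\begin{proof}
Lift $v$ on the strip $(\ln\rho,0)\times\R$ to a phase $\phi$, locally in $H^1$, which satisfies \eqref{eq:per}. Let $p=\sgn(m)\sqrt{1+\lambda_0/a}$, so that $a(1-p^2)=-\lambda_0$. With $A,a,p$ evaluated at $\phi$,
\[
A[\nabla\phi+e_2]=A[\nabla\phi-pe_2]+2(1+p)A_{12}\,\phi_t+2(1+p)a\,\phi_\theta-\lambda_0 .
\]
The function $(1+p)A_{12}$ is odd and $2\pi$-periodic, so its primitive is $2\pi$-periodic. The two boundary traces of $\phi$ agree modulo $2\pi$, hence the term in $\phi_t$ integrates to zero. For almost every $t$, the integral in $\theta$ of the last two terms is $2m\int_0^{2\pi}(1+p)a\,ds-2\pi\lambda_0=2Q_\delta(d)$. The first term is nonnegative, and it vanishes for $\phi=g_0(\theta)$.
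\end{proof}

\section{Existence of solutions of negative degree}\label{s:neg}

Case (a) of Theorem~\ref{t:main} follows from Theorem~\ref{t:quant} and the next proposition, after replacing $u$ by $-u$ if necessary.

\begin{proposition}\label{p:neg}
For $n\ge2$ and $0\le\delta<1$ there is an $n$-equivariant vortex solution of degree $1-n$.
\end{proposition}

Given a smooth map $\zeta\colon\Sp\to\Sp$ and $R\ge1$, consider the problem
\begin{equation}\label{eq:Dir}
L_\delta u=(|u|^2-1)u\ \text{ in }D_R,\qquad u(Re^{i\theta})=\zeta(\theta).
\end{equation}
Its $H^1$ solutions are smooth up to the boundary. For these, $P(u)$ denotes the integral over $D_R$. The Pohozaev identity \eqref{eq:poho} gives
\begin{equation}\label{eq:Pbound}
P(u)\le E(\zeta;\Sp).
\end{equation}
The following estimates are standard; compare \cite{KLS,GMS}.

\begin{lemma}\label{l:unif}
Fix $M>0$, $\bar\delta<1$ and $\zeta$. Let $0\le\delta\le\bar\delta$, and let $u$ be a vortex solution or a solution of \eqref{eq:Dir}, with $P(u)\le M$. Then $u$ and each of its derivatives are bounded on the domain $\Omega$ of $u$, independently of $u$, $\delta$ and $R$. There is $\eta=\eta(M,\bar\delta,\zeta)>0$ such that
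\begin{equation}\label{eq:eta}
|u(y)|\le\frac12\quad\Longrightarrow\quad\frac12\int_{\Omega\cap D_1(y)}h^2\ge\eta .
\end{equation}
For vortex solutions, $|\nabla h(y)|^2\le C\sup_{D_1(y)}|h|$ with $C=C(M,\bar\delta)$, and $h,\nabla h\to0$ at infinity.
\end{lemma}

\begin{proof}
On the sets $\Omega\cap D_2(y)$, the map $u$ is uniformly bounded in $L^4$, so $L_\delta u$ is uniformly bounded in $L^{4/3}$. The interior and boundary estimates for strongly elliptic systems \cite{ADN} then bound $u$ in $W^{2,4/3}\subset C^{0,1/2}$ on smaller disks. Schauder estimates bound the higher derivatives. The constants are uniform for $R\ge1$, because the curvature of $\partial D_R$ and the tangential derivatives of the datum stay bounded.

The gradient bound implies \eqref{eq:eta}. Since $h\in L^2$, it also implies that $h\to0$ at infinity. The estimate of $\nabla h$ follows by interpolation with the bound on $D^2h$.
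\end{proof}

Consequently, let $u_k$ be solutions as in the lemma, with parameters $\delta_k\to\delta$, defined on $\R^2$ or on disks of radii $R_k\to\infty$. A subsequence converges in $C^\infty_{\rm loc}$ to a vortex solution $v$, and $P(v)\le\liminf P(u_k)$. Furthermore,
\begin{equation}\label{eq:loss}
P(v)+\eta\le\liminf P(u_k)\quad\text{if }|u_k(y_k)|\le\tfrac12\text{ for some }|y_k|\to\infty .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:neg}]
Following \cite{KLS}, minimize $E(\cdot;D_R)$ among $n$-equivariant maps equal to $\zeta=\zeta_{1-n}$ on $\partial D_R$. By symmetric criticality \cite{Pa}, a minimizer $u_R$ solves \eqref{eq:Dir}. By \eqref{eq:Pbound} and Lemma~\ref{l:Q}(i), $P(u_R)\le Q_\delta(1-n)$.

Along a sequence $R\to\infty$, the maps $u_R$ converge to an $n$-equivariant vortex solution $u$. Its degree is $1+kn$ with $k$ odd, so it is not $1$. Theorem~\ref{t:quant} yields
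\[
Q_\delta(1+kn)=P(u)\le Q_\delta(1-n).
\]
By Lemma~\ref{l:Q}(iii), $k=-1$.
\end{proof}

\section{The degree determines the potential energy}\label{s:quant}

We deduce Theorem~\ref{t:quant} from two lemmas, proved afterwards. Lemma~\ref{l:decay} gives scale-invariant decay of the derivatives of $u$, and Lemma~\ref{l:liou} classifies the blow-down limits.

\begin{proof}[Proof of Theorem~\ref{t:quant}]
Let $r_k\to\infty$ and $u_k=u(r_k\,\cdot)$. By Lemma~\ref{l:decay},
\begin{equation}\label{eq:resc}
\int_{|x|>s}|D^2u_k|^2+|\nabla u_k|^4\le Cs^{-2}\qquad\text{for all }s>0 .
\end{equation}
A subsequence converges weakly in $H^2_{\rm loc}(\R^2\setminus\{0\})$, and locally uniformly, to an $\Sp$-valued map $v=e^{i(\theta+\phi)}$ of degree $d$. Compactness of the trace gives $\nabla u_k\to\nabla v$ in $L^2(\partial D_1)$. The equation $u_k^\perp\cdot L_\delta u_k=0$ passes to the limit, so $\phi\in H^2_{\rm loc}(\R^2)$ solves \eqref{eq:per}--\eqref{eq:phase}.

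The bound \eqref{eq:resc} also holds for $v$, and it is scale invariant. Hence, for each $p<\infty$, $\nabla\phi$ is bounded in $L^p$ uniformly on unit squares of the $(t,\theta)$-plane. In particular $A(\phi)$ is uniformly H\"older continuous. The interior $W^{2,p}$ and Schauder estimates \cite{GT} show that $\phi$ is smooth and that $\nabla\phi$ is bounded. By Lemma~\ref{l:liou},
\[
\phi=g_\beta(\theta+\beta t+c)\qquad\text{for some }\beta,c\in\R .
\]

We claim that $\beta=0$. Passing to the limit in the identity \eqref{eq:torque} on $\partial D_{r_k}$, we obtain at $t=0$
\[
\int_0^{2\pi}\phi_\theta\big(A_{11}(\phi)\phi_t+A_{12}(\phi)(1+\phi_\theta)\big)\,d\theta=0 .
\]
The term $A_{12}(\phi)\phi_\theta$ has integral zero. Substituting $s=\phi$ in the other terms gives
\[
0=\int_0^{2\pi}\sqrt{a+\lambda_\beta}\;\frac{\beta A_{11}+A_{12}}{\sqrt{B_\beta}}\,ds=F'(\beta),\qquad
F(b):=\int_0^{2\pi}\sqrt{a+\lambda_\beta}\,\sqrt{B_b}\,ds ,
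\]
where $\lambda_\beta$ is kept fixed in the definition of $F$. The function $F$ is even, since $a$ is even and $B_{-b}(-s)=B_b(s)$. It is strictly convex, since $\partial_b^2\sqrt{B_b}=(1-\delta^2)B_b^{-3/2}$. Thus $\beta=0$, that is, $v=e^{-ic}\zeta_d(\theta+c)$.

Integration along rays and Lemma~\ref{l:decay} give
\[
r\int_{\partial D_r}h^2\le r\int_{|x|>r}2|h||\nabla h|\le\frac Cr .
\]
So the Pohozaev identity \eqref{eq:poho} on $D_{r_k}$ becomes, in the limit, $P(u)=E(v;\Sp)=Q_\delta(d)$. If $d=0$, this gives $h\equiv0$. Then $D^2u=0$ by \eqref{eq:H2}, and the bounded map $u$ is constant.

Finally, suppose that $u(\bar z)=\overline{u(z)}$. For large $r>0$ the number $u(r)$ is real and has a fixed sign. So $g_0(c)\in\pi\Z$, which means that $c\in\frac\pi m\Z$. Then $v=\pm\zeta_d$, and the sign does not depend on the sequence $r_k$.
\end{proof}

We now prove the two lemmas. The first implies that every vortex solution has logarithmic energy growth. In \cite{KLS} this was obtained for equivariant minimizers with $\delta<2/\sqrt3-1$. Put
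\begin{equation}\label{eq:omega}
\omega=|D^2u|^2+|\nabla u|^4+|\nabla h|^2+h^2,\qquad\mathcal A_r=D_{2r}\setminus D_r .
\end{equation}

\begin{lemma}\label{l:decay}
For every vortex solution, of any degree, there is $C>0$ such that $I(r):=\int_{|x|>r}\omega\le Cr^{-2}$ for all $r>0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $u$. We use the fields $T$, $J$, $f$ and the function $Z$ of Section~\ref{s:stress}. By Lemma~\ref{l:Z}, $\omega\in L^1$. Hence
\[
\mu(r)=1+\sup_{0<s\le r}s^2I(s)
\]
is finite and nondecreasing. By H\"older's inequality, $\|\nabla u\|_{L^2(\mathcal A_s)}\le C\mu(r)^{1/4}$ for $s\le r$. Summing over dyadic annuli, we get
\begin{equation}\label{eq:L1}
\int_{D_r}|\nabla u|\le Cr\mu(r)^{1/4}.
\end{equation}

\emph{Step 1: a formula for $f$.} By \eqref{eq:divcurl}, $\curl f=2W$ and $\dv f=\dv J$. Here $|J|\le C|\nabla u|\in L^4$, $W\in L^1\cap L^\infty$ and $|\nabla f|=|T|\in L^2$. Let $K(x)=x^\perp/(2\pi|x|^2)$ and $\Pi=\nabla\Delta^{-1}\dv$. Convolution with $K$ maps $L^{4/3}$ to $L^4$. The operator $\Pi$ is bounded on $L^4$, and away from the diagonal its kernel is $O(|x-y|^{-2})$.

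The field $f-2K*W-\Pi J$ has zero divergence and zero curl, so it is harmonic. It equals its convolution with a radial mollifier, so its gradient lies in $L^2+L^4$ and must vanish. After adding a constant to $f$, we have
\[
f=2K*W+\Pi J .
\]

\emph{Step 2: an estimate on $\mathcal A_r$.} Split $W$ and $J$ into their restrictions to $D_{r/2}$ and to its complement, and write $f=f_{\rm in}+f_{\rm out}$ accordingly. By \eqref{eq:L1}, on $\mathcal A_r$ we have
\[
|f_{\rm in}|\le\frac Cr\|W\|_{L^1}+\frac C{r^2}\int_{D_{r/2}}|J|\le\frac Cr\mu(r)^{1/4}.
\]
Since $W$ and $I$ are bounded,
\[
\|f_{\rm out}\|_{L^4}\le C\big(I(r/2)^{3/4}+I(r/2)^{1/4}\big)\le CI(r/2)^{1/4}\le Cr^{-1/2}\mu(r)^{1/4}.
\]
Therefore $\|f\|_{L^2(\mathcal A_r)}\le C\mu(r)^{1/4}$.

\emph{Step 3: conclusion.} Since $h,\nabla h\to0$ at infinity, Lemma~\ref{l:Z} gives $r_0$ such that $Z\ge c_0\omega$ outside $D_{r_0}$. For $r\ge r_0$, estimate \eqref{eq:cacc} and Step 2 yield
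\[
r^2I(2r)\le Cr\mu(r)^{1/4}I(r)^{1/2}\le C\mu(r)^{3/4}.
\]
For $r\le r_0$ the left-hand side is bounded. Taking suprema, we find $\mu(r)\le\mu(2r)\le C\mu(r)^{3/4}$ for all $r>0$. So $\mu$ is bounded.
\end{proof}

The second lemma is a Liouville theorem in the spirit of Moser and Struwe \cite{MS}. It is proved by comparison with the spirals.

\begin{lemma}\label{l:liou}
Let $\phi\in C^\infty(\R^2)$ solve \eqref{eq:per}--\eqref{eq:phase}, with $\nabla\phi$ bounded. Then $\phi=g_\beta(\theta+\beta t+c)$ for some $\beta,c\in\R$.
\end{lemma}

\begin{proof}
For $b\in\R$, the function $S_b=G_b(\phi)-\theta-bt$ is $2\pi$-periodic in $\theta$. We regard it as a function on the cylinder.

Suppose that $S_b$ has a local extremum, with value $c$. Then $w=\phi-g_b(\theta+bt+c)$ vanishes at that point and has one sign nearby. As a difference of two solutions of \eqref{eq:phase}, $w$ solves a linear elliptic equation with locally bounded coefficients. By the strong maximum principle, $w$ vanishes near the point. No sign condition on the zeroth order coefficient is needed, since the extreme value is $0$. Thus, on a connected open set, $S_b$ cannot attain its supremum or infimum unless it is constant.

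The function $G_b$ is monotone and equals $s/m$ for $s\in2\pi\Z$, so $|G_b(s)-s/m|\le2\pi$. With $y(t)=\phi(t,0)/m$, it follows that
\begin{equation}\label{eq:Sy}
|S_b(t,\theta)-(y(t)-bt)|\le C_0,
\end{equation}
where $C_0$ is independent of $b$.

Take $b_N=(y(N)-y(-N))/(2N)$. This sequence is bounded, and $y(t)-b_Nt$ has the same value at $t=\pm N$. The maximum principle on $\{|t|\le N\}$ and \eqref{eq:Sy} give $|y(t)-y(0)-b_Nt|\le4C_0$ for $|t|\le N$. If $\beta$ is a limit point of $(b_N)$, then $y(t)-\beta t$ is bounded on $\R$.

For $b>\beta$, \eqref{eq:Sy} shows that $S_b\to-\infty$ as $t\to+\infty$. Hence $S_b\le\max_{t=0}S_b$ on $\{t\ge0\}$. For $b<\beta$, the same inequality holds on $\{t\le0\}$. Letting $b\to\beta$ from either side, we see that $S_\beta$ attains its global maximum on $\{t=0\}$. So $S_\beta$ is constant.
\end{proof}

\section{Existence of solutions of positive degree}\label{s:pos}

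Case (b) of Theorem~\ref{t:main} follows from Theorem~\ref{t:quant} and the next proposition, again up to a change of sign.

\begin{proposition}\label{p:pos}
There is $\delta_*>0$ such that, for all $n\ge1$ and $0\le\delta\le\delta_*$, there is an $n$-equivariant vortex solution of degree $1+n$.
\end{proposition}

In this section $d=1+n$, and \eqref{eq:Dir} is taken with $\zeta=e^{id\theta}$. Since $E(e^{id\theta};\Sp)=\pi d^2$, all its solutions satisfy $P(u)\le\pi d^2$.

\begin{proof}[Proof of Proposition~\ref{p:pos}]
Let $\delta_*$, $\ell$ and $R_0$ be given by Lemma~\ref{l:compact} below, and fix $R\ge R_0$. Let $X$ be the real Banach space of continuous $n$-equivariant maps on $\overline D_R$. For $u\in X$ and $s\in[0,1]$, let $\Phi_{\delta,s}(u)$ be the solution $w$ of the linear problem
\[
L_\delta w=s(|u|^2-1)u\ \text{ in }D_R,\qquad w=e^{id\theta}\ \text{ on }\partial D_R .
\]
By uniqueness, $w\in X$. By $W^{2,p}$ estimates, $(\delta,s,u)\mapsto\Phi_{\delta,s}(u)$ is continuous on $[0,\delta_*]\times[0,1]\times X$ and maps bounded sets to relatively compact sets. The fixed points of $\Phi_{\delta,1}$ are the $n$-equivariant solutions of \eqref{eq:Dir}. By Lemma~\ref{l:unif}, for $\delta\in[0,\delta_*]$ they all lie in one open ball $\mathcal B\subset X$, centered at $0$ and of radius larger than $1$.

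Write $\ind_\delta(U)$ for the Leray-Schauder degree of $\Id-\Phi_{\delta,1}$ on $U$ with respect to $0$; see \cite{De}. The fixed points of $\Phi_{0,s}$ satisfy $|u|\le1$ by the maximum principle, and $\Phi_{0,0}$ is a constant map. Hence $\ind_0(\mathcal B)=1$.

Among the maps in $\mathcal B$ with no zero on $\partial D_\ell$, define
\[
U=\{\deg(u;\partial D_\ell)=1+n\},\qquad U_\pm=\{\deg(u;\partial D_\ell)=1-n,\ \pm u(\ell)>0\}.
\]
These three sets are open and disjoint. By Lemma~\ref{l:compact}(ii), their union contains all fixed points of $\Phi_{\delta,1}$ for $0\le\delta\le\delta_*$. So no such fixed point lies on any of their boundaries, and their indices do not depend on $\delta$.

The linear isometry $\tau$ of $X$ commutes with $\Phi_{0,1}$. By Lemma~\ref{l:tau} with $k=-1$, it exchanges $U_+$ and $U_-$. Thus $\ind_0(U_+)=\ind_0(U_-)$, and
\[
\ind_\delta(U)=\ind_0(U)=1-2\ind_0(U_+)\neq0 .
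\]
So \eqref{eq:Dir} has a solution $u_R\in U$.

Along a sequence $R\to\infty$, the maps $u_R$ converge to an $n$-equivariant vortex solution $u$. By Lemma~\ref{l:compact}(iii) and (i), $|u|>1/2$ outside $D_\ell$. Hence $\deg u=\deg(u;\partial D_\ell)=1+n$.
\end{proof}

It remains to prove Lemma~\ref{l:compact}. We first show that no potential energy is lost when a solution splits into distant pieces.

\begin{lemma}\label{l:split}
Let $u_k$ be vortex solutions with parameters $\delta_k\to\delta\in[0,1)$ and with $P(u_k)\le M$. After passing to a subsequence, there are $N\ge0$, points $x_k^1,\dots,x_k^N$ whose mutual distances tend to infinity, and vortex solutions $v^j$ for $\delta$ with $P(v^j)>0$, such that $u_k(x_k^j+\cdot)\to v^j$ in $C^\infty_{\rm loc}$ and
\begin{gather}
\lim_{r\to\infty}\limsup_{k\to\infty}\ \sup_{\Omega_{k,r}}|h_k|=0,\qquad\Omega_{k,r}=\R^2\setminus\bigcup_jD_r(x_k^j),\label{eq:away}\\
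\lim_k\deg u_k=\sum_j\deg v^j,\qquad\lim_kP(u_k)=\sum_jP(v^j).\label{eq:sums}
\end{gather}
\end{lemma}

\begin{proof}
By Theorem~\ref{t:quant}, a vortex solution $v$ with $0<P(v)\le M$ has nonzero degree. It therefore has a zero, and $P(v)\ge\eta$ by \eqref{eq:eta}.

Start with $N=0$. If \eqref{eq:away} fails, then along a subsequence there are points $x_k^{N+1}$, diverging from those already chosen, at which $|h_k|$ is bounded below. They produce a new limit $v^{N+1}$ with positive potential energy. Since $\sum_jP(v^j)\le M$, this process stops after at most $M/\eta$ steps. Then \eqref{eq:away} holds, and it implies the formula for the degrees.

By Lemma~\ref{l:unif}, \eqref{eq:away} also holds for $\nabla h_k$. We apply Lemma~\ref{l:Z} with one value of $\bar\delta$ for the whole sequence. For $r$ large, and then $k$ large,
\[
c_0\int_{\Omega_{k,r}}h_k^2\le\int_{\Omega_{k,r}}Z(u_k)=-\sum_j\int_{D_r(x_k^j)}Z(u_k).
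\]
As $k\to\infty$, the right-hand side tends to $-\sum_j\int_{D_r}Z(v^j)$. This tends to $0$ as $r\to\infty$, because $\int_{\R^2}Z(v^j)=0$. The formula for $P$ follows.
\end{proof}

\begin{lemma}\label{l:parity}
There is $\delta_1>0$ such that, for $0\le\delta\le\delta_1$, no finite family of vortex solutions $w^j$ satisfies both $\sum_j\deg w^j=1$ and $\sum_jP(w^j)=2\pi$.
\end{lemma}

\begin{proof}
Suppose that such families exist for a sequence $\delta_k\to0$, and discard their constant members. As in the previous proof, each remaining member has $P\ge\eta$. So we may assume that the number of members does not depend on $k$. Apply Lemma~\ref{l:split} to each member, and then \eqref{eq:BMR} to each limit. This gives integers $d_1,\dots,d_N$ with $\sum d_j=1$ and $\sum d_j^2=2$. That is impossible, because $d_j^2\equiv d_j$ modulo $2$.
\end{proof}

\begin{lemma}\label{l:compact}
There is an absolute constant $\delta_*\in(0,1/2]$ and, for every $n\ge1$, there are $R_0>\ell>0$ such that the following holds for $n$-equivariant maps and parameters in $[0,\delta_*]$.
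\begin{itemize}
\item[(i)] Vortex solutions of degree $1\pm n$ satisfy $|u(x)|>1/2$ for $|x|\ge\ell$.
\item[(ii)] For $R\ge R_0$, solutions of \eqref{eq:Dir} have no zero on $\partial D_\ell$, and their degree on this circle is $1\pm n$.
\item[(iii)] Every local limit of solutions of \eqref{eq:Dir}, as $R\to\infty$, has degree $1\pm n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta_0=\eta(4\pi,1/2,e^{2i\theta})$ be the constant of Lemma~\ref{l:unif}, and put
\[
\delta_*=\min\Big(\frac12,\ \delta_1,\ \frac{\eta_0}{5\pi}\Big).
\]

\emph{Proof of (iii).} Let $u_k\to v$ and $\delta_k\to\delta$. We allow the $u_k$ to be either equivariant solutions of \eqref{eq:Dir} with $R_k\to\infty$, or equivariant vortex solutions of degree $1+n$. In both cases $P(u_k)\le\pi(1+n)^2$. By Theorem~\ref{t:quant} and Lemma~\ref{l:Q}(ii),
\[
(1-\delta)\pi(\deg v)^2\le P(v)\le\pi(1+n)^2 .
\]
So $|\deg v|\le\sqrt2\,(1+n)$. Since $\deg v-1$ is an odd multiple of $n$, either $\deg v=1\pm n$, or $n=1$ and $\deg v=-2$.

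In the last case, $u_k$ has degree $-2$ on each fixed large circle once $k$ is large, but degree $2$ on $\partial D_{R_k}$ or at infinity. So the $u_k$ have zeros tending to infinity. Then \eqref{eq:loss} gives $4\pi(1-\delta)+\eta_0\le4\pi$, contrary to the choice of $\delta_*$.

\emph{Proof of (i).} Suppose that no $\ell$ works. Then there are equivariant vortex solutions $u_k$ of a fixed degree $d'\in\{1\pm n\}$, and points $|y_k|\to\infty$, with $|u_k(y_k)|\le1/2$. We may assume that $\delta_k\to\delta$ and $u_k\to v$. By Theorem~\ref{t:quant} and \eqref{eq:loss}, $Q_\delta(\deg v)<Q_\delta(d')$. Lemma~\ref{l:Q}(iii) forces $d'=1+n$, and the previous step then forces $\deg v=1-n$.

Apply Lemma~\ref{l:split}. We may assume that each sequence $(x_k^j)_k$ either converges or tends to infinity. At most one converges, and its limit $v^j$ is a translate of $v$. If none converges, then $P(v)=0$ and $\deg v=0$ by \eqref{eq:away}. In both cases, if $\mathcal J$ is the set of indices of the divergent sequences, \eqref{eq:sums} gives
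\[
\sum_{j\in\mathcal J}\deg v^j=2n,\qquad\sum_{j\in\mathcal J}P(v^j)=Q_\delta(1+n)-Q_\delta(1-n)=4\pi n .
\]

Let $j\in\mathcal J$. The function $h_k$ is invariant under rotation by $\pi/n$, and $P(v^j)>0$. By \eqref{eq:away}, after a further extraction, $e^{i\pi/n}x_k^j-x_k^{j'}$ converges for a unique $j'\in\mathcal J$. By \eqref{eq:equiv}, $v^{j'}$ is a translate of $-e^{i\pi/n}v^j(e^{-i\pi/n}\,\cdot)$. It therefore has the same degree and potential energy as $v^j$.

Since $|x_k^j|\to\infty$, the map $j\mapsto j'$ is a permutation of $\mathcal J$ whose cycles all have length $2n$. Choosing one index in each cycle gives a family with total degree $1$ and total potential energy $2\pi$. This contradicts Lemma~\ref{l:parity}.

\emph{Proof of (ii).} Otherwise there are counterexamples $u_k$ with $R_k\to\infty$ and $\delta_k\to\delta$, converging locally to some $v$. By (iii) and (i), $|v|>1/2$ outside $D_\ell$ and $\deg(v;\partial D_\ell)=1\pm n$. Uniform convergence on $\partial D_\ell$ gives a contradiction.
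\end{proof}

\section{The stress-energy tensor and three integral identities}\label{s:stress}

Let $u$ be a smooth solution of \eqref{eq:GL} in a disk centered at $0$ or in the plane. We sum over repeated indices and write $(\nabla u)_{kj}=\partial_ju_k$. Set
\[
\sigma=(1-\delta)\nabla u+2\delta(\dv u)\Id,\qquad
T=(\nabla u)^\top\sigma-\Big(\frac12q(\nabla u)+W\Big)\Id,\qquad J=\sigma^\top u^\perp .
\]
The equation reads $\partial_j\sigma_{kj}=-hu_k$. Hence $\partial_jT_{ij}=-h\,u\cdot\partial_iu-\partial_iW=0$. Moreover,
\begin{equation}\label{eq:T}
\tr T=-2W,\qquad T_{21}-T_{12}=-2\delta(\dv u)(\curl u)=\dv J .
\end{equation}
It follows that $\partial_j(x_iT_{ij})=-2W$ and $\partial_j(x_i^\perp T_{ij}-J_j)=0$. Integrating over $D_r$ gives
\begin{gather}
\frac12\int_{D_r}h^2=E\big(u(re^{i\cdot});\Sp\big)+r\int_{\partial D_r}\Big(W-\frac{1-\delta}2|\partial_ru|^2-\delta(\partial_ru\cdot e_r)^2\Big),\label{eq:poho}\\
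\int_{\partial D_r}(\partial_\theta u-u^\perp)\cdot\sigma e_r=0 .\label{eq:torque}
\end{gather}
The first is the Pohozaev identity of \cite[Section~5]{KLS}. The second expresses the rotation invariance of the energy.

The rows of $T$ are divergence free, so there is a smooth map $f=(f_1,f_2)$ with $T_{i1}=\partial_2f_i$ and $T_{i2}=-\partial_1f_i$. By \eqref{eq:T},
\begin{equation}\label{eq:divcurl}
\curl f=2W,\qquad\dv f=\dv J,\qquad\det\nabla f=\det T .
\end{equation}
For $\Sp$-valued maps, $-\det T$ is comparable to $|T|^2$. This suggests the usual Caccioppoli argument for quasiregular maps. Our third identity combines it with a Bochner formula. Define $Y_j=\partial_iu_k\,\partial_i\sigma_{kj}$, and recall the notation \eqref{eq:omega}. Let $\chi_r\in C_c^\infty(D_{2r};[0,1])$ equal $1$ on $D_r$, with $|\nabla\chi_r|\le2/r$.

\begin{lemma}\label{l:Z}
For $\bar\delta<1$ there are $\Lambda,c_0,\varepsilon_0>0$ with the following property. Let $u$ be a vortex solution with $0\le\delta\le\bar\delta$, and put $Z=Z(u)=\dv Y-\Lambda\det T$. Then $\omega,Z\in L^1(\R^2)$,
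\[
\int_{\R^2}Z=0,\qquad\text{and}\qquad Z\ge c_0\,\omega\ \text{ wherever }|h|+|\nabla h|\le\varepsilon_0 .
\]
Moreover, there is $C=C(u,\bar\delta)$ such that, for all $r>0$ and $\xi\in\R^2$,
\begin{equation}\label{eq:cacc}
\Big|\int_{\R^2}(1-\chi_r)Z\Big|\le\frac Cr\Big(\|\nabla u\|_{L^2(\mathcal A_r)}+\|f-\xi\|_{L^2(\mathcal A_r)}\Big)\Big(\int_{\mathcal A_r}\omega\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Integrability.} By Lemma~\ref{l:unif}, $u$ and $\nabla u$ are bounded. The rescaled interior estimate for $L_\delta$ reads
\begin{equation}\label{eq:H2}
\int_{D_R}|D^2u|^2\le C\int_{D_{2R}}h^2|u|^2+\frac C{R^4}\int_{D_{2R}}|u|^2 .
\end{equation}
Letting $R\to\infty$ gives $D^2u\in L^2$. The Gagliardo-Nirenberg inequality
\[
\int_{D_R}|\nabla u|^4\le C\|u\|_\infty^2\int_{D_R}|D^2u|^2+CR^{-2}\|u\|_\infty^4
\]
then gives $\nabla u\in L^4$. So both $h$ and $D^2h$ are in $L^2$, and hence $\nabla h\in L^2$. Thus $\omega\in L^1$.

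Differentiating the equation, we find
\begin{equation}\label{eq:Y}
\dv Y=\sum_iq(\nabla\partial_iu)+\frac12|\nabla h|^2-h|\nabla u|^2 .
\end{equation}
Since $(\nabla u)^\top\sigma$ has trace $q(\nabla u)$, we also have
\begin{equation}\label{eq:det}
-\det T=\frac14q(\nabla u)^2-\det\nabla u\,\det\sigma-W^2 .
\end{equation}
In particular $|Z|\le C\omega$, and $Z\in L^1$.

\emph{The lower bound.} Suppose that $|h|\le1/2$ at a point. The equation gives $h^2\le2|L_\delta u|^2\le C|D^2u|^2$ there. Using the basis $(u,u^\perp)/|u|$ in the target, we get
\[
|\det\nabla u|\le\big|\nabla|u|\big|\,|\nabla u|\le|\nabla h||\nabla u| .
\]
Young's inequality, applied in \eqref{eq:Y} and \eqref{eq:det}, now yields
\begin{align*}
\dv Y&\ge c_1\big(|D^2u|^2+|\nabla h|^2+h^2\big)-C_1|\nabla u|^4,\\
-\det T&\ge c_2|\nabla u|^4-C_2\big(|\nabla h|^4+h^4\big).
\end{align*}
The four constants are positive and depend only on $\bar\delta$. Take $\Lambda=(C_1+1)/c_2$, and then $\varepsilon_0\le1/2$ such that $\Lambda C_2\varepsilon_0^2\le c_1/2$. The lower bound follows, with $c_0=\min(1,c_1/2)$.

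\emph{The integral.} We have $\det T=\partial_1\big((f_1-\xi_1)\partial_2f_2\big)-\partial_2\big((f_1-\xi_1)\partial_1f_2\big)$. Integration by parts gives
\[
\Big|\int\chi_rZ\Big|\le\frac Cr\int_{\mathcal A_r}|\nabla u||D^2u|+|f-\xi||T| .
\]
Since $|T|^2\le C\omega$, this is bounded by the right-hand side of \eqref{eq:cacc}.

Now take for $\xi$ the mean of $f$ on $\mathcal A_r$. Poincar\'e's inequality gives $\|f-\xi\|_{L^2(\mathcal A_r)}\le Cr\|T\|_{L^2}$, and we also have $\|\nabla u\|_{L^2(\mathcal A_r)}\le Cr$. So $\int\chi_rZ\to0$ as $r\to\infty$, which proves that $\int Z=0$. Finally $\int(1-\chi_r)Z=-\int\chi_rZ$, and \eqref{eq:cacc} follows for every $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

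\bibitem{BMR} H.~Brezis, F.~Merle and T.~Rivi\`ere, Quantization effects for $-\Delta u=u(1-|u|^2)$ in $\R^2$, \emph{Arch. Rational Mech. Anal.} 126 (1994), 35--58.

\bibitem{CLWY} H.-G.~Chen, Y.~Liu, J.~Wei and W.~Yang, On Brezis' open problem 2.4, arXiv:2610.34979.

\bibitem{CL} A.~Contreras and X.~Lamy, A symmetry breaking phenomenon for anisotropic harmonic maps from a 2D annulus into $\Sp$, arXiv:2311.15758, version of November 2023.

\bibitem{De} K.~Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{Dz} I.~E.~Dzyaloshinskii, Theory of disclinations in liquid crystals, \emph{Sov. Phys. JETP} 31 (1970), 773--777.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GMS} D.~Golovaty, P.~Mironescu and P.~Sternberg, Towards an asymptotic analysis of the anisotropic Ginzburg-Landau model, \emph{Ann. Fac. Sci. Toulouse Math.} (6) 34 (2025), 1367--1432.

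\bibitem{HH} R.-M.~Herv\'e and M.~Herv\'e, \'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg-Landau, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 11 (1994), 427--440.

\bibitem{KLS} M.~Kowalczyk, X.~Lamy and P.~Smyrnelis, Entire vortex solutions of negative degree for the anisotropic Ginzburg-Landau system, arXiv:2110.07651.

\bibitem{MS} J.~Moser and M.~Struwe, On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus, \emph{Bol. Soc. Brasil. Mat.} 23 (1992), 1--20.

\bibitem{Pa} R.~S.~Palais, The principle of symmetric criticality, \emph{Comm. Math. Phys.} 69 (1979), 19--30.

\end{thebibliography}

\end{document}
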